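\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\fix}{fix}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
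\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\mathbf{x}}

\title[A short proof of the Loughran--Smeets bound]{A short proof of the Loughran--Smeets bound for locally solvable fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loughran and Smeets which bounds the number of everywhere locally solvable varieties in a family over projective space, over any number field. The local obstruction comes from the remark that a section which meets a divisor transversally does so at a regular point of the divisor. The counting needs only the Lang--Weil estimates, the prime ideal theorem and an elementary sieve, which is proved in full.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How often does a member of a family of varieties over a number field $k$ have points over all completions of $k$? For a family $\pi:X\to\PP^n_k$ with $n\geq 1$, this asks for the growth of
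\[
N_{\mathrm{loc}}(\pi,B)=\#\{x\in\PP^n(k): x\in\pi(X(\mathbf{A}_k)),\ H(x)\leq B\}.
\]
Here $H(x)=\prod_v\max_i|x_i|_v$ is the usual height, normalised so that the number of all points of height at most $B$ has order $B^{n+1}$.

Loughran and Smeets \cite{LS16} bounded this function in terms of the degenerate fibres. A scheme over a field is \emph{split} if it has a non-empty geometrically integral open subscheme \cite{Sko96}. Extend $\pi$ to a model $\cX\to\PP^n_{\OO_{k,S}}$, where $S$ is a finite set of primes, and put
\begin{equation}\label{def:Delta}
\Delta(\pi)=\lim_{B\to\infty}
\frac{\sum_{\Norm\fp\leq B}\#\{u\in\PP^n(\FF_\fp):\pi^{-1}(u)\text{ is non-split}\}}
{\sum_{\Norm\fp\leq B}(\Norm\fp)^{n-1}},
\end{equation}
with $\fp$ running over the primes outside $S$. For a codimension one point $D$ of $\PP^n_k$, let $I_D$ be the set of generically reduced irreducible components of the geometric fibre over $D$. The absolute Galois group of $\kappa(D)$ acts on $I_D$ through some finite quotient $\Gamma_D$. Let $\delta_D(\pi)$ be the proportion of elements of $\Gamma_D$ that fix an element of $I_D$; it is $0$ if $I_D$ is empty.

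The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[Loughran--Smeets {\cite[Thm.~1.2]{LS16}}]\label{thm:main}
Let $k$ be a number field, $X$ a smooth proper $k$-variety and $\pi:X\to\PP^n_k$ a dominant morphism whose generic fibre is geometrically integral. The limit \eqref{def:Delta} exists and is given by
\begin{equation}\label{eqn:formula}
\Delta(\pi)=\sum_{D\in(\PP^n_k)^{(1)}}(1-\delta_D(\pi)),
\end{equation}
and for $B\geq 2$ one has
\begin{equation}\label{eqn:bound}
N_{\mathrm{loc}}(\pi,B)\ll\frac{B^{n+1}}{(\log B)^{\Delta(\pi)}}.
\end{equation}
\end{theorem}

We keep the plan of \cite{LS16}, which goes back to Serre's work on conic bundles \cite{Ser90}: find residue classes modulo $\fp^2$ over which the fibres have no $k_\fp$-point, count them, and sieve them out. In \cite{LS16} these classes come from a sparsity theorem \cite[Thm.~2.8]{LS16}, based on ideas of Wittenberg on submersive morphisms. Later work, such as that of Loughran--Sofos \cite{LSo}, quotes this theorem. Browning--Lyczak--Smeets \cite{BLS25} use log geometry to obtain a finer criterion over $\PP^1$, adapted to multiple fibres. Browning--Loughran \cite{BL19} prove an analogue of \eqref{eqn:bound} for families over quadrics over $\QQ$ by means of Selberg's sieve. We know of no proof of Theorem \ref{thm:main} in full generality other than the original one.

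The main simplification is geometric. Let $\cT=\{f=0\}$ be a hypersurface containing all points with non-split fibre, and consider a $\fp$-adic point of the base at which $f$ has valuation $1$. The work in \cite[\S2]{LS16} goes into showing that the restriction of $\cX$ to this $\fp$-adic point is a regular scheme. We look instead at the restriction $\cE=\pi^{-1}(\cT)$ of $\cX$ to the hypersurface, a single scheme which does not depend on the point or on $\fp$. If our point lifts to $\cX$, then the equation of $\cE$ is not in the square of the maximal ideal at the reduction of the lift. So $\cE$ is regular there. In characteristic zero the regular locus of $\cE$ is smooth over a dense open subset of $\cT$, and so we have found a smooth rational point on the fibre modulo $\fp$. That fibre is therefore split.

For example, in Serre's family $ax^2+ty^2=z^2$ the scheme $\cE=\{t=0\}$ is a pair of conjugate lines. If $a$ is not a square modulo $\fp$, the only $\FF_\fp$-point of $\cE$ is the node, at which $\cE$ is not regular. Hence there is no $k_\fp$-point with $v_\fp(t)=1$.

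The other steps also become lighter.
\begin{itemize}
\item Non-split fibres are counted by applying the Lang--Weil estimates to the fibre powers of a finite \'etale cover. This replaces the representability of the functor of irreducible components and the Chebotarev theorem for arithmetic schemes.
\item The main term of the sieve is bounded by Markov's inequality. This replaces the analytic continuation of Artin $L$-functions of arithmetic schemes and a Tauberian theorem.
\item Homogeneous coordinates are sieved directly, by expanding a square. This replaces the large sieve over number fields, and the passage to an affine base by compactification and resolution of singularities.
\end{itemize}

The local obstruction is found in \S\ref{Sec:sparsity}. We prove \eqref{eqn:formula} in \S\ref{Sec:densities} and \eqref{eqn:bound} in \S\ref{Sec:proof}. No result of \cite{LS16} is used.

\subsection*{Notation}
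The letter $\fp$ denotes a prime of $k$ outside $S$, with completed local ring $\OO_\fp\subset k_\fp$ and residue field $\FF_\fp$. We always write $q=\Norm\fp$. Implied constants may depend on all the fixed data, but not on $\fp$ or $B$.

Two models of $\pi$ agree once $S$ is large, and enlarging $S$ does not affect \eqref{def:Delta}, since the denominator tends to infinity. We therefore enlarge $S$ freely. By \emph{spreading out} we mean the standard fact that schemes and morphisms of finite type over the generic point of an integral noetherian scheme extend over a dense open subset, together with the properties of being flat, smooth, proper, finite \'etale, or having geometrically integral fibres \cite[\S8, 9.7.7, 11.2.6, 17.7.8]{EGAIV}.

\section{Local points near non-split fibres}\label{Sec:sparsity}

\subsection{The regular locus}
The first lemma is the familiar argument that sections of a regular model pass through its smooth locus \cite[Prop.~3.1.2]{BLR90}, with the special fibre replaced by another divisor.

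\begin{lemma}\label{lem:regular}
Let $(A,\fm)$ be a regular local ring and $g\in A$. If a local homomorphism $A\to\OO_\fp$ sends $g$ to a uniformiser, then $A/(g)$ is regular.
\end{lemma}
\begin{proof}
The hypothesis gives $g\in\fm\setminus\fm^2$, so $g$ belongs to a regular system of parameters.
\end{proof}

Recall that the regular locus of a scheme of finite type over $\ZZ$ is open (\cite{Nag59}, \cite[Cor.~6.12.6]{EGAIV}). Remark \ref{rem:Taylor} shows how to do without even this fact.

\begin{lemma}\label{lem:cover}
Let $\cE\to\cT$ be a morphism of schemes of finite type over $\OO_{k,S}$, and let $D\in\cT$ be a point whose local ring is a field $K$ of characteristic zero. There exist an integral open neighbourhood $\cU$ of $D$, smooth over $\OO_{k,S}$, and a finite \'etale morphism $\cV\to\cU$, with $\cV$ possibly empty, such that:
\begin{enumerate}
\item the Galois set $\cV_D(\overline K)$ is the set of generically reduced irreducible components of $\cE_D\otimes_K\overline K$;
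\item for $u\in\cU$, the fibre $\cE_u$ is split if and only if $\cV_u$ has a $\kappa(u)$-point;
\item for $u\in\cU$, if $\cE$ is regular at some $\kappa(u)$-point of $\cE_u$, then $\cE_u$ is split.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cW$ be the regular locus of $\cE$. The local rings of $\cE_D$ are local rings of $\cE$, and $K$ is perfect, so $\cW_D$ is the smooth locus of $\cE_D$. Each connected component of $\cW_D$ is normal, hence is a geometrically integral scheme over the algebraic closure of $K$ in its function field. Let $V$ be the disjoint union of the spectra of these finite extensions of $K$. Then $V(\overline K)$ is the set of components of $\cW_D\otimes_K\overline K$, which is the set in (1).

Spread out $\cW_D\to V\to\Spec K$ to
\[
\cW_\cU\longrightarrow\cV\longrightarrow\cU,
\]
where the first map is smooth with geometrically integral fibres and the second is finite \'etale. Shrink $\cU$ so that it is integral and smooth over $\OO_{k,S}$, and so that $\cE_\cU\to\cU$ is flat.

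For $u\in\cU$, the open subscheme $\cW_u$ of $\cE_u$ is smooth. It is the whole smooth locus: at a smooth point of $\cE_u$ the flat map $\cE_\cU\to\cU$ is smooth, so $\cE$ is regular there. As geometrically integral schemes are generically smooth, $\cE_u$ is split if and only if some connected component of $\cW_u$ is geometrically integral over $\kappa(u)$. These components are the fibres over the points $v\in\cV_u$, and the one over $v$ has this property exactly when $\kappa(v)=\kappa(u)$. This proves (2). A point as in (3) lies in $\cW_u$ and so maps to a $\kappa(u)$-point of $\cV_u$. Thus (3) follows from (2).
\end{proof}

\subsection{The sparsity criterion}\label{sec:setup}
From now on $\pi$ is as in Theorem \ref{thm:main}. By spreading out, we may assume that $\cX$ is smooth and proper over $\OO_{k,S}$, and that the fibres of $\pi$ are geometrically integral away from a hypersurface
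\[
\cT=\{f=0\}\subset\PP^n_{\OO_{k,S}}.
\]
After enlarging $S$, we may take the form $f\in\OO_k[T_0,\dots,T_n]$ to be square-free over $k$. Put $\cE=\cX\times_{\PP^n}\cT$, so that $\cE_u=\pi^{-1}(u)$ for all $u\in\cT$.

Lemma \ref{lem:cover} applies at each generic point $D$ of $\cT_k$, and gives a finite \'etale morphism $\cV^D\to\cU^D$ with geometric generic fibre $I_D$. The $\cU^D$ are irreducible open subsets of $\cT$ with different generic points, so they are disjoint. From here on $\cU$ denotes their union. It is smooth of relative dimension $n-1$ over $\OO_{k,S}$.

\begin{proposition}\label{prop:sparsity}
Let $x\in\PP^n(k)$ have coordinates $\x\in\OO_k^{n+1}$ which are not all in $\fp$ and which reduce to a point $u\in\cU(\FF_\fp)$. If $f(\x)\notin\fp^2$ and $\pi^{-1}(x)$ has a $k_\fp$-point, then $\pi^{-1}(u)$ is split.
\end{proposition}
\begin{proof}
By properness the $k_\fp$-point extends to some $P\in\cX(\OO_\fp)$. Its reduction $w$ is an $\FF_\fp$-point of $\cE_u$. Choose $i$ with $x_i\notin\fp$. Near $w$, the scheme $\cE$ is cut out by $g=\pi^*(f/T_i^{\deg f})$, and $P^*g=f(\x)/x_i^{\deg f}$ is a uniformiser. So $\cE$ is regular at $w$ by Lemma \ref{lem:regular}, and Lemma \ref{lem:cover}(3) applies.
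\end{proof}

\begin{remark}\label{rem:Taylor}
To avoid quoting the openness of the regular locus, replace ``regular'' by ``smooth over $\OO_{k,S}$'' in Lemma \ref{lem:cover}; the proof is the same. One must then check that, for large $S$, the point $w$ does not lie on the closed subscheme $\cZ\subset\cX$ defined locally by $g=dg=0$. Partition $\cZ_k$ into smooth locally closed subvarieties and spread out. By Hensel's lemma, $\cZ(\OO_\fp)\to\cZ(\FF_\fp)$ is then surjective for almost all $\fp$. If $w\in\cZ$, lift it to $Q\in\cZ(\OO_\fp)$. The Taylor expansion of $g$ about $Q$ has no constant or linear term, and $P\equiv Q\bmod\fp$. Hence $P^*g\in\fp^2\OO_\fp$, a contradiction.
\end{remark}

\section{Densities of non-split fibres}\label{Sec:densities}

\subsection{Means over primes}
We use two classical estimates, valid over every number field. The \emph{prime ideal theorem} \cite[Thm.~8.9]{MV07} gives
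\[
\#\{\fp:\Norm\fp\leq t\}=\frac{t}{\log t}+O\Big(\frac{t}{(\log t)^2}\Big).
\]
The \emph{Lang--Weil estimates} (\cite{LW54}, \cite[Thm.~7.7.1]{Poo17}) concern a scheme $\cZ$ of finite type over $\OO_{k,S}$. If $\dim\cZ_k\leq e$, then $\#\cZ(\FF_\fp)\ll q^e$. If $\cZ_k$ is geometrically integral of dimension $e$, then $\#\cZ(\FF_\fp)=q^e+O(q^{e-1/2})$.

Say that a function $a(\fp)$ \emph{has mean} $\alpha$ if
\[
\sum_{\Norm\fp\leq t}(a(\fp)-\alpha)\ll\frac{t}{(\log t)^2}\qquad(t\geq 2).
\]
Means are linear, and are unchanged on adding $O(q^{-1/2})$ to $a(\fp)$. If $a$ has mean $\alpha$, then partial summation and the prime ideal theorem give
\begin{equation}\label{eqn:partial}
\lim_{t\to\infty}\frac{\sum_{\Norm\fp\leq t}a(\fp)q^{n-1}}{\sum_{\Norm\fp\leq t}q^{n-1}}=\alpha,
\qquad
\sum_{\Norm\fp\leq t}\frac{a(\fp)}{q}=\alpha\log\log t+O(1).
\end{equation}
The following lemma is well known; compare \cite{SerNXp}.

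\begin{lemma}\label{lem:components}
Let $\cZ$ be of finite type and smooth of relative dimension $e$ over $\OO_{k,S}$. Then $q^{-e}\#\cZ(\FF_\fp)$ has mean equal to the number of irreducible components of $\cZ$.
\end{lemma}
\begin{proof}
The components are disjoint, so we may assume that $\cZ$ is integral. Let $L$ be the algebraic closure of $k$ in its function field. Being normal, $\cZ$ is a scheme over $\OO_{L,S}$, and its generic fibre is geometrically integral over $L$. Each $\FF_\fp$-point lies over a prime $\fP\mid\fp$ of $L$ of norm $q$. Hence the Lang--Weil estimates over $L$ give
\[
q^{-e}\#\cZ(\FF_\fp)=\#\{\fP\mid\fp:\Norm\fP=q\}+O(q^{-1/2}).
\]
All but $O(t^{1/2})$ of the primes of $L$ of norm at most $t$ have residue degree one over $k$. The prime ideal theorem for $L$ and for $k$ now shows that the mean is $1$.
\end{proof}

\subsection{The formula for $\Delta(\pi)$}
Let $\Delta$ denote the right-hand side of \eqref{eqn:formula}. Only the generic points of $\cT_k$ contribute to it, since the other fibres are geometrically integral. Put
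\[
r(\fp)=\#\{u\in\cU(\FF_\fp):\pi^{-1}(u)\text{ is non-split}\}.
\]
We find its average by computing the moments of the number of points in a fibre of $\cV^D\to\cU^D$, a device which goes back to Kronecker and Frobenius.

\begin{proposition}\label{prop:mean}
The function $r(\fp)/q^{n-1}$ is bounded and has mean $\Delta$.
\end{proposition}
\begin{proof}
Boundedness follows from the Lang--Weil estimates. Fix $D$. For $u\in\cU^D(\FF_\fp)$, let $\nu(u)$ be the number of $\FF_\fp$-points of $\cV^D$ above $u$. For $\gamma\in\Gamma_D$, let $\fix(\gamma)$ be the number of its fixed points on $I_D$.

For $j\geq 0$, the $j$-fold fibre power of $\cV^D$ over $\cU^D$ has $\sum_u\nu(u)^j$ points over $\FF_\fp$. It is finite \'etale over $\cU^D$, so its irreducible components correspond to the orbits of $\Gamma_D$ on $I_D^j$. By Lemma \ref{lem:components} and Burnside's orbit-counting formula,
\[
\frac{1}{q^{n-1}}\sum_{u\in\cU^D(\FF_\fp)}F(\nu(u))
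\quad\text{has mean}\quad
\frac{1}{\#\Gamma_D}\sum_{\gamma\in\Gamma_D}F(\fix(\gamma))
\]
when $F(t)=t^j$. By linearity this holds for every polynomial $F$. Choose $F$ with $F(0)=1$ and $F(i)=0$ for $1\leq i\leq\#I_D$. By Lemma \ref{lem:cover}(2), the sum over $u$ counts the points with non-split fibre, and the mean is $1-\delta_D(\pi)$. Now sum over $D$.
\end{proof}

Every point with non-split fibre lies on $\cT$, and $(\cT\setminus\cU)_k$ has dimension at most $n-2$. The term indexed by $\fp$ in the numerator of \eqref{def:Delta} is therefore $r(\fp)+O(q^{n-2})$. By Proposition \ref{prop:mean} and \eqref{eqn:partial}, the limit exists and equals $\Delta$. This proves \eqref{eqn:formula}.

\section{Proof of the upper bound}\label{Sec:proof}

Let $d=[k:\QQ]$ and $\ell=(n+1)d$. Fix a $\ZZ$-basis of $\OO_k$, and use it to identify $\OO_k^{n+1}$ with $\ZZ^\ell$.

\subsection{The sieve}
The next lemma is a form of Selberg's sieve \cite[Ch.~7]{FI10}, combined with a standard first moment bound for its main term. Any small power of $M$ will do as the sieving level, so trivial error estimates suffice.

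\begin{lemma}\label{lem:sieve}
For each $\fp\notin S$, let $A_\fp\subset\OO_k^{n+1}$ be a union of residue classes modulo $\fp^2$, of density $\omega_\fp$. Assume that $\omega_\fp\leq 1/2$ and $\omega_\fp\ll 1/q$. Then there is $\varepsilon>0$ such that, for $M\geq 2$, the number $R$ of points of $\ZZ^\ell\cap[-M,M]^\ell$ lying in no $A_\fp$ satisfies
\[
R\ll M^\ell\prod_{\Norm\fp\leq M^\varepsilon}(1-\omega_\fp).
\]
\end{lemma}
\begin{proof}
Let $h_\fp=\omega_\fp/(1-\omega_\fp)\leq 1$. Let $\phi_\fp$ be the function on $\ZZ^\ell$ equal to $-1$ on $A_\fp$ and to $h_\fp$ elsewhere. Over a period, $\phi_\fp$ has average $0$ and $\phi_\fp^2$ has average $h_\fp$. For square-free ideals $\fa$ prime to $S$, put $h_\fa=\prod_{\fp\mid\fa}h_\fp$ and $\phi_\fa=\prod_{\fp\mid\fa}\phi_\fp$. By the Chinese remainder theorem, $\phi_\fa\phi_\fb$ has average $h_\fa$ if $\fa=\fb$, and $0$ otherwise.

Let $z=M^{1/6}$ and $G=\sum_{\Norm\fa\leq z}h_\fa\geq 1$. There are $O(z^2)$ pairs $\fa,\fb$ of norm at most $z$. For each pair, $\phi_\fa\phi_\fb$ is bounded by $1$ in absolute value and has period $\Norm(\fa\fb)^2\leq z^4$ in every coordinate. Its sum over the cube is thus its average times the number of lattice points, up to an error $O(z^4M^{\ell-1})$. At a point lying in no $A_\fp$ we have $\phi_\fa=h_\fa$ for all $\fa$. Therefore
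\[
RG^2\leq\sum_{\x\in\ZZ^\ell\cap[-M,M]^\ell}\Big(\sum_{\Norm\fa\leq z}\phi_\fa(\x)\Big)^2
\ll M^\ell G+z^6M^{\ell-1}\ll M^\ell G,
\]
that is, $R\ll M^\ell/G$.

It remains to bound $G$ from below. Since $\omega_\fp\ll 1/q$, there is $C>0$ with $\sum_{\Norm\fp\leq y}\omega_\fp\log q\leq C\log y$ for all $y\geq 1$. Take $y=z^{1/(2C)}$. Form a random square-free ideal by including each $\fp$ of norm at most $y$ independently, with probability $\omega_\fp$. A product $\fa$ of distinct such primes occurs with probability $h_\fa\prod_{\Norm\fp\leq y}(1-\omega_\fp)$. The expectation of $\log\Norm\fa$ is at most $\frac12\log z$, so by Markov's inequality $\Norm\fa\leq z$ with probability at least $\frac12$. Hence
\[
G\prod_{\Norm\fp\leq y}(1-\omega_\fp)\geq\frac12,
\]
which proves the lemma with $\varepsilon=1/(12C)$.
\end{proof}

\subsection{The excluded residues}
Let $A_\fp$ be the set of $\x\in\OO_k^{n+1}$ such that $f(\x)\notin\fp^2$ and such that $\x\bmod\fp$ is non-zero and represents a point of $\cU(\FF_\fp)$ with non-split fibre. By Proposition \ref{prop:sparsity}, no coordinate vector of a point counted by $N_{\mathrm{loc}}(\pi,B)$ lies in any $A_\fp$.

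There are $(q-1)r(\fp)$ possibilities for $\x\bmod\fp$. At each of them the gradient of $f$ is non-zero, because $\cU$ is smooth of relative dimension $n-1$. So exactly a proportion $1/q$ of the lifts modulo $\fp^2$ satisfy $f(\x)\in\fp^2$ (cf.~\cite[Prop.~2.3]{BL19}). The density of $A_\fp$ is therefore
\[
\omega_\fp=\frac{(q-1)r(\fp)}{q^{n+1}}\Big(1-\frac1q\Big)=\frac{r(\fp)}{q^n}+O(q^{-2}).
\]
Proposition \ref{prop:mean} and \eqref{eqn:partial} show that $\omega_\fp\ll 1/q$ and that
\begin{equation}\label{eqn:Mertens}
\sum_{\Norm\fp\leq t}\omega_\fp=\Delta\log\log t+O(1).
\end{equation}
(Over $\QQ$, estimates of this kind appear in \cite[\S3]{LSo}.) Enlarge $S$ so that $\omega_\fp\leq 1/2$ for all $\fp\notin S$.

\subsection{Application of the sieve}
It is standard that a point of height at most $B$ has integral coordinates of size $O(B^{1/d})$ \cite[\S13.4]{Ser97}; we recall why. By Minkowski's theorem in adelic form \cite[\S14]{Cas67}, there is $c>0$, depending only on $k$, with the following property: for each id\`ele $(a_v)$ with $\prod_v|a_v|_v\geq c$, some $\lambda\in k^*$ satisfies $|\lambda|_v\leq|a_v|_v$ for all $v$. Given $x=(x_0:\dots:x_n)$ with $H(x)\leq B$, choose $a_v$ so that $|a_v|_v\max_i|x_i|_v$ equals $1$ for finite $v$ and $(cB)^{[k_v:\mathbb{R}]/d}$ for infinite $v$. Then $\prod_v|a_v|_v=cB/H(x)\geq c$. The resulting $\lambda x_i$ lie in $\OO_k$, and all their complex conjugates have modulus at most $(cB)^{1/d}$.

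Thus each point counted by $N_{\mathrm{loc}}(\pi,B)$ has a coordinate vector in $\ZZ^\ell\cap[-M,M]^\ell$, where $M$ is a constant multiple of $B^{1/d}$, and this vector lies in no $A_\fp$. Lemma \ref{lem:sieve} and \eqref{eqn:Mertens} give
\[
N_{\mathrm{loc}}(\pi,B)\ll M^\ell\exp\Big(-\sum_{\Norm\fp\leq M^\varepsilon}\omega_\fp\Big)\ll\frac{B^{n+1}}{(\log B)^{\Delta}}.
\]
As $\Delta=\Delta(\pi)$, this is \eqref{eqn:bound}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
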